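\documentclass[a4paper,10pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\vA}{{\vec{A}}}
\newcommand{\vB}{{\vec{B}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{M\"obius Photogrammetry by counting zeros and poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Gallet, Nawratil and Schicho states that five points in~$\R^3$, no
four of them collinear, can be recovered from the M\"obius classes of their
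orthogonal projections: up to similarity if they span the space, and up to
affinity if they are coplanar. We give a short proof, based on linear algebra
and on the fact that a rational function on a projective curve has as many zeros
as poles. The planar statement is false as printed, and the same argument finds
all its exceptions. They consist of points on two intersecting lines, and they
all come from the inversion centered at the intersection point.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Take a tuple $\vA = (A_1, \ldots, A_5)$ of distinct points in~$\R^3$, project it
orthogonally in every direction, and remember each image only up to M\"obius
transformations. How much of~$\vA$ survives? Gallet, Nawratil and
Schicho~\cite{GNS} met this question while studying pentapods. They encode the
data by a map $f_\vA \colon C \longrightarrow M_5$, the \emph{M\"obius camera},
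where
\begin{itemize}
  \item[$\cdot$] the conic $C = \{x^2+y^2+z^2 = 0\} \subseteq \p^2_\C$
  parametrizes the directions;
  \item[$\cdot$] $M_5$ is the compactified moduli space of five points
  on~$\p^1_\C$.
\end{itemize}
Their main result \cite[Theorem~3.11]{GNS} concerns tuples without four
collinear points. It says that $f_\vA(C) = f_\vB(C)$ forces $\vB$ to be similar
to~$\vA$ if $\vA$ is not coplanar, and affine equivalent to~$\vA$ otherwise.

The second assertion needs a correction. In the plane $z=0$, take
\begin{equation}
\label{eq:example}
\begin{aligned}
  \vA &= \big( (1,0),\ (2,0),\ (3,0),\ (0,1),\ (0,2) \big), \\
  \vB &= \big( (1,0),\ (\tfrac12,0),\ (\tfrac13,0),\ (0,1),\ (0,\tfrac12) \big).
\end{aligned}
\end{equation}
The projection of~$\vA$ given by $(x:y:z) \in C$ is $(x,2x,3x,y,2y)$. The
M\"obius transformation $\zeta \mapsto xy/\zeta$ sends it to
$(y, y/2, y/3, x, x/2)$, the projection of~$\vB$ given by $(y:x:z)$. So the two
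curves coincide. Yet $A_2$ is the midpoint of~$A_1A_3$, while $B_2$ is not the
midpoint of~$B_1B_3$.

We prove the original statement in every case in which it is true, and we list
the other cases. In particular, Theorem~\ref{thm:main} gives the following.

\begin{introtheorem}
  Suppose that each of $\vA$ and $\vB$ consists of five distinct points
  of~$\R^3$, no four on a line, and that $f_\vA(C) = f_\vB(C)$. If $\vA$ spans
  the space, the two tuples are similar. Otherwise both are coplanar, and they
  are affine equivalent unless each lies on two intersecting lines and they are
  related by inversions as in Theorem~\ref{thm:main}, (c) or~(d).
\end{introtheorem}

Exceptions of type~(d), which have two collinear triples, are known. They led to
the erratum~\cite{Erratum} and were worked out by Nawratil and Schicho
\cite[Section~2]{NS}. Example~\eqref{eq:example} has one collinear triple and is
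of type~(c). We know the erratum only through the account in~\cite{NS}, where
this type does not appear.

The proof in~\cite{GNS} first determines the degrees of~$f_\vA$ and of its image
for seven kinds of configurations, using the lines and conics on the Del Pezzo
surface~$M_5$ and the real involutions of~$C$. We need none of this.
In Section~\ref{sec:setup} we solve the problem for projections known up to
\emph{similarity}, which is linear algebra. In Section~\ref{sec:camera} we treat
the remaining M\"obius transformations, which are $\zeta \mapsto 1/\zeta$ up to
similarities, by one count of zeros and poles. The distinction between these two
kinds of transformations, and the collinearities that appear when they
degenerate, parallel the similarity, inversion and butterfly points
of~\cite{Bonds}. The count is the balancing condition for tropical curves (see,
for example,~\cite{Katz}), although no tropical geometry is used.
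Section~\ref{sec:range} identifies the tuples~$\vA$ for which the original
conclusion holds for every~$\vB$.

\section{Setting up the problem}
\label{sec:setup}

All tuples in~$\R^3$ consist of distinct points\footnote{This is tacit
in~\cite{GNS}, and necessary: the cameras of all tuples with $A_4 = A_5$ take
values in one and the same line of~$M_5$.} and are not contained in a line.
Equivalences of tuples respect the labels, and similarities of~$\R^3$ may
reverse the orientation. We write $\one = (1, \ldots, 1)$, and
$\langle \cdot, \cdot \rangle$ for the standard bilinear form.

If $c \in \C^3$ is nonzero and $\langle c,c \rangle = 0$, then the real and
imaginary parts of~$c$ are orthogonal and have the same nonzero length. Hence
$\langle c, \cdot \rangle \colon \R^3 \longrightarrow \C$ is an orthogonal
projection up to scale, and its fibers are lines. This is how $C$ parametrizes
the projections.

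\begin{definition}
  For an $n$-tuple $\vA$, let $V_\vA \subseteq \C^n$ be the space of all vectors
  \begin{equation}
  \label{eq:view}
    \big( \langle c, A_1 \rangle + d, \ \ldots, \ \langle c, A_n \rangle + d
    \big), \qquad c \in \C^3, \ d \in \C.
  \end{equation}
  Those obtained with $\langle c,c \rangle = 0$ are the \emph{views} of~$\vA$.
  They form a set~$X_\vA$, stable under all maps
  $w \mapsto \lambda w + \mu \one$. We denote by~$Q_\vA$ the image of
  $X_\vA \setminus \C\one$ in $\p(\C^n / \C\one)$.
\end{definition}

\begin{remark}
\label{rem:zeros}
  If $w$ is a nonzero view, then the points $A_i$ with $w_i = 0$ are collinear.
  Indeed, they lie in a fiber of $\langle c, \cdot \rangle$ if $c \neq 0$, and
  there are none if $c = 0$.
\end{remark}

\begin{lemma}
\label{lem:views}
  If $\vA$ is coplanar, then $X_\vA = V_\vA$ and $Q_\vA$ is a line. Otherwise
  $Q_\vA$ is a smooth conic. In both cases $X_\vA$ is Zariski closed and
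  spans~$V_\vA$.
\end{lemma}
\begin{proof}
  Let $\vA$ lie in a plane with unit normal~$\nu$. Replacing $c$ by $c + t\nu$
  changes~\eqref{eq:view} by a multiple of~$\one$, and we can choose $t \in \C$
  with $\langle c + t\nu, c + t\nu \rangle = 0$. So $X_\vA$ is the whole
  three-dimensional space~$V_\vA$. If $\vA$ is not coplanar, \eqref{eq:view}
  defines an isomorphism $\C^4 \longrightarrow V_\vA$, which identifies $X_\vA$
  with the cone $\langle c,c \rangle = 0$ and $Q_\vA$ with~$C$.
\end{proof}

\begin{lemma}
\label{lem:similar}
  If $Q_\vA \cap Q_\vB$ is infinite, then $\vA$ and $\vB$ are either coplanar
  and affine equivalent, or not coplanar and similar. Conversely, in these two
  cases $X_\vA = X_\vB$.
\end{lemma}
\begin{proof}
  The irreducible curves $Q_\vA$ and $Q_\vB$ must coincide, so $X_\vA = X_\vB$
  and $V_\vA = V_\vB$. The affine dependencies among the~$A_i$ are the real
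  vectors orthogonal to~$V_\vA$. Hence $\vA$ and $\vB$ have the same affine
  dependencies, and $B_i = M A_i + v$ for some $M \in \mathrm{GL}(3,\R)$ and
  $v \in \R^3$. Thus
  \[ \langle c, B_i \rangle \; = \; \langle M^t c, A_i \rangle
     + \langle c, v \rangle . \]
  If $\vA$ is not coplanar, the vector~\eqref{eq:view} determines~$c$, so
  $X_\vB \subseteq X_\vA$ means that the form $\langle M^t c, M^t c \rangle$
  vanishes on~$C$. Then $MM^t$ is a scalar matrix, and the tuples are similar.
  The converse follows from the displayed formula and Lemma~\ref{lem:views}.
\end{proof}

\section{Cameras with the same image}
\label{sec:camera}

\subsection{Definition of the camera}

Call a $5$-tuple \emph{admissible} if no four of its points are collinear. A
\emph{collinear triple} is a set of three indices whose points are collinear. In
an admissible tuple two collinear triples share exactly one index, so they cover
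all five indices and leave no room for a third.

All we use about $M_5$ is that it is a projective variety in which the M\"obius
classes of $5$-tuples of distinct points of~$\p^1_\C$ form an open subset.

\begin{definition}
  Let $\vA$ be admissible. A \emph{picture} of~$\vA$ is the M\"obius class of a
  view with distinct entries. For all but finitely many $c \in C$, the class of
  $( \langle c, A_i \rangle )_i$ is a picture. The \emph{M\"obius camera}
  $f_\vA \colon C \longrightarrow M_5$ is the morphism extending this rational
  map, as in \cite[Definition~3.4 and Remark~3.5]{GNS}.
\end{definition}

\begin{remark}
\label{rem:curve}
  The image $f_\vA(C)$ is an irreducible curve, and all but finitely many of its
  points are pictures. We only have to see that $f_\vA$ is not constant. Some
  pair of indices, say $\{1,2\}$, lies in no collinear triple. With
  $a_i = \langle c, A_i \rangle$, the cross ratio
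  $(a_1-a_2)(a_3-a_4) / \big( (a_1-a_3)(a_2-a_4) \big)$ then vanishes at the
  points of~$C$ where $a_1 = a_2$, but not identically.
\end{remark}

\subsection{Crosses and their inverses}

\begin{definition}
  A \emph{cross} is an admissible tuple~$\vA$ contained in two distinct lines
  that meet in a point~$O$, its \emph{center}. Its \emph{inverse}~$\vA^*$ is
  obtained by applying the inversion in the unit sphere around~$O$ to all points
  $A_i \neq O$. So $\vA^*$ is a $4$-tuple if the center belongs to~$\vA$, and is
  again a cross otherwise.
\end{definition}

One of the two lines carries a collinear triple and the other joins the
remaining two points, so the lines and the center are determined by~$\vA$.

\begin{lemma}
\label{lem:cross}
  Let $\vA$ be a cross with center~$O$. If $O$ does not belong to~$\vA$, then
  $\vA$ and~$\vA^*$ have the same pictures. If $O = A_k$, then the pictures
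  of~$\vA$ are the classes of the views of~$\vA^*$ with distinct entries,
  completed by~$\infty$ in position~$k$.
\end{lemma}
\begin{proof}
  Let $u$ and $v$ be unit vectors along the two lines. Each $A_i \neq O$ equals
  $O + r_i u$ or $O + r_i v$, and the inversion replaces $r_i$ by~$1/r_i$. By
  Lemma~\ref{lem:views}, up to multiples of~$\one$ the views of~$\vA$ are the
  vectors with entries $r_i x$ on the first line, $r_i y$ on the second, and $0$
  at the center, where $x, y \in \C$ are arbitrary. The same holds for~$\vA^*$
  with~$1/r_i$. Each line carries at least two points other than~$O$, so in both
  cases distinct entries force $xy \neq 0$. Now apply $\zeta \mapsto 1/\zeta$.
\end{proof}

\subsection{The reconstruction theorem}

For a vector $w$ without zero entries, put $1/w = (1/w_1, \ldots, 1/w_5)$. For a
set~$I$ of indices, let $e_I \in \Z^5$ be its indicator vector. The next lemma is
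the core of the proof.

\begin{lemma}
\label{lem:count}
  Let $\vA$ and $\vB$ be admissible, and suppose that the set
  \[ W = \big\{ w \in X_\vA \, : \, w_1 = 1, \text{ the $w_i$ are distinct and
     nonzero, and } 1/w \in X_\vB \big\} \]
  is infinite. Then one of the following holds:
  \begin{itemize}
    \item[(i)] $\vA$ and $\vB$ are crosses with centers $A_k$ and~$B_k$, for the
    same index~$k$;
    \item[(ii)] $\vA$ is a cross not containing its center, and $\vB$ is affine
    equivalent to~$\vA^*$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Being an infinite quasi-affine variety, $W$ contains an irreducible curve. On
  its smooth projective model~$\Gamma$, the coordinates $w_i$ are nonzero
  rational functions, not all constant. For $P \in \Gamma$ put
  $m(P) = (\ord_P w_1, \ldots, \ord_P w_5)$. Every $w_i$ has as many zeros as
  poles, so
  \begin{equation}
  \label{eq:balance}
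    \sum_{P \in \Gamma} m(P) \; = \; 0 .
  \end{equation}
  Moreover, since $w_1 = 1$, some $m(P)$ is not a multiple of~$\one$.

  \smallskip
  \noindent\emph{The orders at one point.}
  Fix $P$ and a local parameter~$s$ at~$P$. Let $\alpha$ and~$\gamma$ be the
  least and the greatest entry of~$m(P)$. The sets $X_\vA$ and $X_\vB$ are closed
  cones, so the values at~$P$ of $s^{-\alpha} w$ and $s^{\gamma}/w$ are nonzero
  views of $\vA$ and~$\vB$, respectively. They vanish exactly on
  \[ T = \{ i \, : \, \ord_P w_i > \alpha \} \qquad \text{and} \qquad
     S = \{ i \, : \, \ord_P w_i < \gamma \} . \]
  By Remark~\ref{rem:zeros}, $T$ indexes collinear points of~$\vA$ and $S$
  indexes collinear points of~$\vB$. In particular $|T|, |S| \leq 3$, so in
  increasing order the entries of~$m(P)$ read
  $\alpha, \alpha, \beta, \gamma, \gamma$ with $\alpha \leq \beta \leq \gamma$.
  Therefore
  \begin{equation}
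  \label{eq:local}
    m(P) \; = \; (\beta - \alpha) \, e_T \, - \, (\gamma - \beta) \, e_S
    \, + \, (\alpha - \beta + \gamma) \, \one ,
  \end{equation}
  where $T$ is a collinear triple of~$\vA$ if $\beta > \alpha$, and $S$ is a
  collinear triple of~$\vB$ if $\gamma > \beta$.

  \smallskip
  \noindent\emph{The sum over all points.}
  Let $\mathcal{T}$ and $\mathcal{S}$ be the sets of collinear triples of $\vA$
  and of~$\vB$ that occur in~\eqref{eq:local} with nonzero coefficient for
  some~$P$. They are not both empty. By~\eqref{eq:balance} there are positive
  integers $n_T$ and~$n'_S$ such that the vectors
  \[ \sum_{T \in \mathcal{T}} n_T \, e_T \qquad \text{and} \qquad
     \sum_{S \in \mathcal{S}} n'_S \, e_S \]
  differ by a multiple of~$\one$. So they attain their maximum at the same
  indices. For the first vector these are all five indices, one triple, or the
  common index of two triples, according to whether $|\mathcal{T}|$ is $0$, $1$
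  or~$2$. The same holds for the second vector. This leaves two cases.

  \smallskip
  \noindent\textbf{Case (i).} Each of $\mathcal{T}$ and $\mathcal{S}$ consists
  of two triples, with the same common index~$k$. Then $\vA$ and $\vB$ are
  crosses with centers $A_k$ and~$B_k$.

  \smallskip
  \noindent\textbf{Case (ii).} $\mathcal{T} = \mathcal{S} = \{T\}$. If $i$ and
  $j$ are both in~$T$ or both outside~$T$, then by~\eqref{eq:local} the function
  $w_i/w_j$ has no poles, so it is constant. Hence, up to scalar factors,
  \[ w = p + t \, q \qquad \text{and} \qquad 1/w = p^* + t^{-1} q^* . \]
  Here $t$ is a nonconstant function, $p$ and $q$ are constant vectors whose
  supports are $T$ and its complement, and the star replaces each nonzero entry
  by its reciprocal. The three nonzero entries of~$p$ are distinct, so
  $\one, p, q$ are linearly independent. Thus $Q_\vA$ contains infinitely many
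  points of a line. By Lemma~\ref{lem:views}, $\vA$ is coplanar and $V_\vA$ has
  basis $\one, p, q$. Likewise $\vB$ is coplanar and $V_\vB$ has basis
  $\one, p^*, q^*$.

  A complex affine function on a real plane that vanishes at two points is a
  multiple of a real one, so we may rescale $p$ and~$q$ to be real. Then
  $(p_i,q_i)$ are the coordinates of~$A_i$ in an affine frame of the plane
  of~$\vA$, and after a further rescaling the two vectors of the frame have
  length one. So $\vA$ is a cross on the coordinate axes, it avoids the origin,
  and the points of~$\vA^*$ have coordinates $(p_i^*, q_i^*)$. Hence
  $V_{\vA^*} = V_\vB$, and $\vB$ is affine equivalent to~$\vA^*$ by
  Lemmas~\ref{lem:views} and~\ref{lem:similar}.
\end{proof}

\begin{theorem}
\label{thm:main}
  Two admissible tuples satisfy $f_\vA(C) = f_\vB(C)$ if and only if one of the
  following holds:
  \begin{itemize}
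    \item[(a)] $\vA$ and $\vB$ are not coplanar and are similar;
    \item[(b)] $\vA$ and $\vB$ are coplanar and affine equivalent;
    \item[(c)] $\vA$ is a cross not containing its center, and $\vB$ is affine
    equivalent to~$\vA^*$;
    \item[(d)] $\vA$ and $\vB$ are crosses with centers $A_k$ and~$B_k$, for the
    same index~$k$, and the $4$-tuples $\vA^*$ and $\vB^*$ are affine
    equivalent.
  \end{itemize}
\end{theorem}
\begin{proof}
  Suppose that the images agree. By Remark~\ref{rem:curve}, $\vA$ and $\vB$ have
  infinitely many common pictures. For each of them choose views $a \in X_\vA$
  and $b \in X_\vB$ representing it, and a M\"obius transformation~$g$ with
  $b_i = g(a_i)$ for all~$i$.
  \begin{itemize}
    \item[$\cdot$] If $g(\zeta) = \lambda \zeta + \mu$, then $a$ gives a point
    of $Q_\vA \cap Q_\vB$.
    \item[$\cdot$] Otherwise $g(\zeta) = \mu + \lambda / (\zeta - \nu)$, and
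    $(a - \nu \one)/(a_1 - \nu)$ is a point of~$W$.
  \end{itemize}
  In both cases the point determines the picture, so $Q_\vA \cap Q_\vB$ or~$W$
  is infinite. If the first set is infinite, Lemma~\ref{lem:similar} gives (a)
  or~(b). If the second is, Lemma~\ref{lem:count} gives either~(c) or two
  crosses with centers $A_k$ and~$B_k$. For such crosses, Lemma~\ref{lem:cross}
  turns the common pictures into infinitely many points of
  $Q_{\vA^*} \cap Q_{\vB^*}$, because a M\"obius transformation fixing~$\infty$
  has the form $\lambda \zeta + \mu$. Then Lemma~\ref{lem:similar} gives~(d).

  Conversely, in each of the four cases $\vA$ and $\vB$ have the same pictures,
  by Lemmas~\ref{lem:similar} and~\ref{lem:cross}. Taking closures, we get
  $f_\vA(C) = f_\vB(C)$.
\end{proof}

\begin{remark}
  The argument in~\cite{GNS} reads off the direction of the line $A_4A_5$ from
  the preimage of the line $L_{45} \subseteq M_5$ on which the last two points
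  coincide. If $A_1, A_2, A_3$ are collinear, however, the direction of their
  line is sent to~$L_{45}$ as well (compare \cite[Section~2.1]{NS}). In
  Example~\eqref{eq:example} these two directions are exchanged.
\end{remark}

\section{A criterion for unique reconstruction}
\label{sec:range}

Call an admissible tuple $\vA$ \emph{reconstructible} if the conclusion of
\cite[Theorem~3.11]{GNS}, that is, (a) or~(b), holds for every admissible~$\vB$
with $f_\vB(C) = f_\vA(C)$.

\begin{cor}
  An admissible tuple is reconstructible if and only if it is not a cross, or it
  consists of the vertices and the center of a parallelogram.
\end{cor}
\begin{proof}
  By Theorem~\ref{thm:main} we only have to consider a cross~$\vA$. Let $r_i$ be
  as in the proof of Lemma~\ref{lem:cross}. If $\vA$ does not contain its center,
  an affinity from $\vA$ to~$\vA^*$ would give, along the collinear triple,
  three solutions $r_i$ of an equation $1/r = \lambda r + \mu$. This is
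  impossible, so $\vA$ is not reconstructible.

  Now let $A_k$ be the center. No three points of~$\vA^*$ are collinear, and one
  of the three pairs of opposite sides of this complete quadrangle meets
  in~$A_k$. Suppose that another pair meets in a point~$O'$. Invert $\vA^*$ in
  the unit sphere around~$O'$ and insert $O'$ in position~$k$. We get a
  cross~$\vB$ with $\vB^* = \vA^*$ whose collinear triples differ from those
  of~$\vA$, so $\vA$ is not reconstructible.

  Otherwise $\vA^*$ is a parallelogram with center~$A_k$. This says that the two
  numbers~$r_i$ on each line are opposite, or equivalently that $\vA$ is a
  parallelogram with its center. If $\vB$ is as in~(d), then $\vB^*$ is a
  parallelogram labeled in the same way, and $B_k$ is its center, since the
  diagonals are the only opposite sides that meet. So $\vB$ is a parallelogram
  with its center, labeled like~$\vA$, and (b) holds.
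\end{proof}

\begin{remark}
  In \cite[Theorem~4.2]{GNS} the reconstruction theorem is applied to the base
  and the platform of a pentapod of mobility at least two. The pentapods of
  type~(d) are analyzed in~\cite{NS}. Equality of the two curves does not by
  itself imply mobility two, and we make no claim on whether such pentapods of
  type~(c) exist.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Bonds}
M.~Gallet, G.~Nawratil and J.~Schicho,
\emph{Bond theory for pentapods and hexapods},
J.~Geom. \textbf{106} (2015), 211--228; arXiv:1404.2149.

\bibitem{GNS}
M.~Gallet, G.~Nawratil and J.~Schicho,
\emph{M\"obius photogrammetry},
J.~Geom. \textbf{106} (2015), doi:10.1007/s00022-014-0255-x; arXiv:1408.6716.

\bibitem{Erratum}
M.~Gallet, G.~Nawratil and J.~Schicho,
\emph{Erratum to: M\"obius photogrammetry},
J.~Geom. \textbf{106} (2015).

\bibitem{Katz}
E.~Katz,
\emph{A tropical toolkit},
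arXiv:math/0610878.

\bibitem{NS}
G.~Nawratil and J.~Schicho,
\emph{Addendum to Pentapods with Mobility~2},
arXiv:1602.00932.

\end{thebibliography}

\end{document}
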